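\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\oG}{\overline{\Gamma}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ell}{Ell}

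\title[A short proof of the dimension formula]
{A short proof of the dimension formula for Siegel cusp forms
on the non-split symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of Kitayama's formula for the dimensions of the spaces of
vector valued Siegel cusp forms on the groups $\Gamma(D_1,D_2)$.
The torsion elements are counted by gluing lattices and by an Euler
characteristic on a tree, and the contribution of the cusp follows from Serre
duality. Neither the Selberg trace formula nor the local tables of Hashimoto and
Ibukiyama are used. We also correct two terms in the arXiv version of the formula.
\end{abstract}

\maketitle

\section{Introduction}

Fix an indefinite division quaternion algebra $B$ over $\bQ$, a maximal order
$\fO$, and a factorization $D=D_1D_2$ of the discriminant. Let $\fA$ be the
two-sided ideal of $\fO$ with $\fA^2=D_2\fO$. The automorphisms of the lattice
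$(\fA,\fO)$ in the hyperbolic hermitian plane over $B$ form a discrete subgroup
$\Gamma=\Gamma(D_1,D_2)$ of $Sp(2;\bR)$. This paper concerns the dimension of the
space $S_{k,j}(\Gamma)$ of cusp forms of weight $\det^k\otimes\Sym^j$ for $k\ge5$.
The answer is Theorem \ref{thm:main}. For instance,
\begin{align*}
\dim S_{k,0}(\Gamma(1,6))={}&\frac{(k-1)(k-2)(2k-3)}{720}+\frac{67(2k-3)}{288}
+\frac{5(-1)^k}{32}-\frac12\\
&+\frac{[0,-1,1;3]_k}{9}+\frac{[1,0,0,-1;4]_k}{4}+\frac{4\,[1,0,0,-1,0;5]_k}{5},
\end{align*}
where $[c_0,\dots,c_{m-1};m]_k$ means $c_i$ for $k\equiv i \bmod m$.

The formula is due to Kitayama \cite{Kit}. Before him, Arakawa \cite{Ara81} and
Yamaguchi (see the introduction of \cite{Ara81}) treated torsion-free congruence
subgroups. Hashimoto \cite{Has84} treated $\Gamma(D,1)$ for $j=0$, and Wakatsuki
\cite{Wak} for all $j$. The only proof of the general case that we know is
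Kitayama's. It starts from Wakatsuki's evaluation of the Selberg trace formula.
It takes the local embedding numbers of orders in centralizers from Hashimoto and
Ibukiyama \cite{HI80}, \cite{HI83}, and it classifies the non-semi-simple
conjugacy classes of $\Gamma$. Our proof needs none of these three ingredients.

One correction is necessary. The arXiv text of \cite{Kit} sets the term $H_6$
(resp.\ $H_7$) equal to zero when $D$ has a prime factor $p\equiv1\bmod4$
(resp.\ $p\equiv1\bmod3$). With these clauses the formula is false, since it takes
non-integral values (Section \ref{sec:ex}). Theorem \ref{thm:main} gives the
correct terms for every $D$ and agrees with that text in all other respects.
We have not compared it with the journal version.

The proof has three steps.

(i) A torsion element with two distinct rational traces is glued from two torsion
elements of $\fO^\times$. This gives six of the twelve elliptic terms by counting
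units in a few very small rings.

(ii) Every other non-central torsion element generates a cyclotomic field, and its
mass is a product of local factors. At primes not dividing its order, these are
read from its eigenvalues modulo $p$. At the other primes dividing $D$, they are
read from its fixed set in a tree.

(iii) In the holomorphic Lefschetz formula, the total contribution of the boundary
does not depend on $k$. Serre duality then identifies it with $-\frac12$ times an
Euler characteristic of $\fO^\times$, so no individual boundary term is computed.

These steps adapt known ideas. Gluing is classical (see \cite{Nik}). The count on
the tree uses the Euler--Poincar\'e measure of Serre \cite{Ser}, in the manner of
Kottwitz \cite{Kot}. The use of the Lefschetz formula and the vanishing argument
follow Tsushima's treatment of the split group \cite{Tsu}, and the archimedean
factor is that of Langlands \cite{Lan}. Step (iii) is an equivariant, vector
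valued form of the fact that an odd-dimensional cusp contributes half an Euler
number to the arithmetic genus (see Satake and Ogata \cite{SO}).

Section \ref{sec:pre} collects preliminaries and Section \ref{sec:main} states the
theorem. Section \ref{sec:ell} carries out (i) and (ii), and Section
\ref{sec:cusp} carries out (iii). Section \ref{sec:ex} contains numerical examples.

\section{Preliminaries}\label{sec:pre}

\subsection{Siegel cusp forms}
Let $\fH_2$ be the Siegel upper half space and $\rho_{k,j}=\det^k\otimes\Sym^j$.
The space $S_{k,j}(\Gamma)$ consists of the holomorphic maps $\fH_2\to\bC^{j+1}$
that transform under $\Gamma$ by $\rho_{k,j}$ of the usual automorphy factor and
vanish at the cusps. It is zero for odd $j$, because $-1\in\Gamma$. From now on
$j\ge0$ is even.

An element of finite order in $Sp(2;\bR)$ is conjugate to a pair of rotations in
$SL(2;\bR)^2$. We call the unordered pair of angles $\theta=(\theta_1,\theta_2)$
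its \emph{type}. Its principal polynomial has the roots
$e^{\pm i\theta_1},e^{\pm i\theta_2}$.

\subsection{The order $\fO$}
We write $\chi$ for the rational Euler characteristic of a group. It is
multiplicative in the index, and is the reciprocal of the order for a finite group.
Put
\[
e_1=\prod_{p\mid D}(p-1),\qquad
e_2=\prod_{p\mid D}\Bigl(1-\Bigl(\frac{-4}{p}\Bigr)\Bigr),\qquad
e_3=\prod_{p\mid D}\Bigl(1-\Bigl(\frac{-3}{p}\Bigr)\Bigr).
\]
We use the following results of Eichler \cite{Vig}. Every $\fO$-lattice is free,
and $\fO$ has a unit of norm $-1$. The norm one group $\fO^1$ has
$\chi(\fO^1)=-e_1/12$. It has $e_2$ conjugacy classes with each rotation angle
$\pm\pi/2$, and $e_3$ classes with each angle $\pm\pi/3,\pm2\pi/3$. So if $\mu(t)$
is the sum of $\chi(\text{centralizer})$ over the torsion classes of trace $t$ in
$\fO^1$, then
\begin{equation}\label{eq:mu}
\mu(\pm2)=-e_1/12,\qquad \mu(0)=e_2/2,\qquad \mu(\pm1)=e_3/3 .
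\end{equation}
Every torsion element of $\fO^\times$ has norm $1$, since $B$ is a division algebra.

\subsection{The group $\Gamma(D_1,D_2)$}
Let $W=B^2$ be the left $B$-module with the form
$f(x,y)=x_1\bar y_2+x_2\bar y_1$. Its unitary group $G$ acts on the right, and
$G(\bR)\simeq Sp(2;\bR)$. The reduced norm is surjective, so all non-degenerate
hermitian spaces of rank two over $B$ are isometric. The same holds over each
completion. For an $\fO$-lattice $L$ put $L^\#=\{x: f(x,L)\subset\fA\}$, and call
$L$ \emph{modular} if $L^\#=L$. The lattice $L_0=(\fA,\fO)$ is modular, and
$\Gamma$ is its stabilizer.

\begin{lemma}\label{lem:one}
Let $L\subset W$ be modular and let $\ell$ be an isotropic line. Then some
$g\in G(\bQ)$ carries $L_0$ to $L$ and $(0,B)$ to $\ell$. The same holds over
$\bQ_p$.
\end{lemma}

\begin{proof}
The module $L\cap\ell=\fO e$ is a direct summand of $L$. Hence $f(e,e')=1$ for some
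$e'\in\fA^{-1}L$. Now $f(e',e')\in\fA^{-1}\cap\bQ=\bZ=\tr\fO$, so we can make $e'$
isotropic by subtracting an element of $\fO e$. Then $\fA e'+\fO e$ is a modular
sublattice of $L$, and therefore equals $L$.
\end{proof}

Thus $\Gamma$ has one cusp. Moreover, conjugacy classes in $\Gamma$ are the same as
isomorphism classes of pairs $(L,\gamma)$, where $L$ is modular of rank two and
$\gamma$ is an automorphism of $L$.

\subsection{The tree}\label{ss:tree}
Let $p\mid D$ and let $\pi$ be a prime element of $\fO_p$. The Bruhat--Tits tree
of $G(\bQ_p)$ has the following description (see \cite{Tit}). For $i=1,2$, an
\emph{$i$-vertex} is a lattice $L\subset W_p$ with
$L=\{x:f(x,L)\subset\pi^{i-1}\fO_p\}$. Edges are inclusions of a $2$-vertex in a
$1$-vertex. If $p\mid D_i$, the modular lattices in $W_p$ are the $i$-vertices.

The space $L/\pi L$ is a plane over $\bF_{p^2}$, hermitian for $i=1$ and
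alternating for $i=2$. The neighbours of $L$ correspond to its $p^i+1$ isotropic
lines. The stabilizer of $L$ maps onto $U(2;\bF_p)$, resp.\ $SL(2;\bF_{p^2})$,
with pro-$p$ kernel. The fixed set of an element of finite order is a non-empty
subtree.

\section{Main result}\label{sec:main}

Put $a=j+k-1$, $b=k-2$ and $u_m(\theta)=\sin m\theta/\sin\theta$. Put also
\[
\sigma_m=u_m(\tfrac\pi2)=[0,1,0,-1;4]_m,\qquad
\tau_m=u_m(\tfrac{2\pi}3)=[0,1,-1;3]_m,
\]
\[
\psi(\theta_1,\theta_2)=
\frac{u_a(\theta_1)u_b(\theta_2)-u_b(\theta_1)u_a(\theta_2)}
{2(\cos\theta_1-\cos\theta_2)} .
\]
Quotients of this kind are extended by continuity. Define constants $g_i$ by
Table 1, and let them be $0$ if $D_2>3$.

\begin{center}
\smallskip
Table 1\\[2pt]
\begin{tabular}{l|ccccc}
 &$g_2$&$g_3$&$g_4$&$g_5=g_8$&$g_9$\\ \hline
$D_2=1$, $D$ odd&7&1&1&1&4\\
$D_2=1$, $D$ even&13&1&1&1&5/2\\
$D_2=2$&3&3&0&0&3/2\\
$D_2=3$&0&0&4&0&0
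\end{tabular}
\smallskip
\end{center}

For each prime $p$, Table 2 gives a pair $(s_p^+,s_p^-)$ when $n=3,4,12$, and a
number $s_p$ when $n=5,8$. Congruences are modulo $n$.

\begin{center}
\smallskip
Table 2\\[2pt]
\begin{tabular}{c|l|ccc}
$n$&&$p\nmid D$&$p\mid D_1$&$p\mid D_2$\\ \hline
$3,4$&$p\equiv1$&$(1,0)$&$(0,p-1)$&$(0,p-1)$\\
$3,4$&$p\equiv-1$&$(1,0)$&$(2,p-1)$&$(p+1,0)$\\
$3$&$p=3$&$(4,2)$&$(16,2)$&$(10,8)$\\
$4$&$p=2$&$(5,3)$&$(11,5)$&$(9,7)$\\ \hline
$12$&$p\equiv1$&$(1,0)$&$(0,0)$&$(0,0)$\\
$12$&$p\equiv5$&$(1,0)$&$(0,2)$&$(0,2)$\\
$12$&$p\equiv7$&$(1,0)$&$(2,0)$&$(2,0)$\\
$12$&$p\equiv11$&$(1,0)$&$(2,2)$&$(0,0)$\\
$12$&$p=2$&$(1,0)$&$(1,2)$&$(0,1)$\\
$12$&$p=3$&$(1,0)$&$(2,1)$&$(1,0)$\\ \hline
$5,8$&$p\equiv1$&1&0&0\\
$5,8$&$p\equiv-1$&1&4&0\\
$5$&$p\equiv\pm2$&1&0&2\\
$8$&$p\equiv\pm3$&1&2&2\\
$5,8$&$p\mid n$&2&2&2
\end{tabular}
\smallskip
\end{center}
Set
\[
P_n^\pm=\frac12\Bigl(\prod_p(s_p^++s_p^-)\pm\prod_p(s_p^+-s_p^-)\Bigr)
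\quad(n=3,4,12),\qquad P_n=\prod_p s_p\quad(n=5,8).
\]

\begin{theorem}\label{thm:main}
For $k\ge5$ and even $j\ge0$,
\[
\dim_{\bC}S_{k,j}(\Gamma(D_1,D_2))=\sum_{i=1}^{12}H_i+\sum_{i=1}^3I_i,
\]
where
{\allowdisplaybreaks
\begin{align*}
H_1&=2^{-7}3^{-3}5^{-1}\,ab(a^2-b^2)
 \prod_{p\mid D_1}(p-1)(p^2+1)\prod_{p\mid D_2}(p^2-1),\\
H_2&=2^{-7}3^{-2}\,(-1)^kab\,e_1^2\,g_2,\\
H_3&=2^{-5}3^{-1}\,(a\sigma_b-b\sigma_a)\,e_1e_2\,g_3,\\
H_4&=2^{-3}3^{-3}\,(a\tau_b-b\tau_a)\,e_1e_3\,g_4,\\
H_5&=2^{-3}3^{-2}\,(-1)^{k+1}(a\tau_b+b\tau_a)\,e_1e_3\,g_5,\\
H_6&=2^{-7}3^{-1}\bigl((a+b)\sigma_{a-b}P_4^++(a-b)\sigma_{a+b}P_4^-\bigr),\\
H_7&=2^{-3}3^{-3}\bigl((a+b)\tau_{a-b}P_3^++(a-b)\tau_{a+b}P_3^-\bigr),\\
H_8&=2^{-2}3^{-1}\,(\sigma_b\tau_a-\sigma_a\tau_b)\,e_2e_3\,g_8,\\
H_9&=2^{-2}3^{-2}\,(-1)^{k+1}\tau_a\tau_b\,e_3^2\,g_9,\\
H_{10}&=-2^{-1}5^{-1}\,\psi(\tfrac{2\pi}5,\tfrac{4\pi}5)\,P_5,\\
H_{11}&=-2^{-4}\,\psi(\tfrac{\pi}4,\tfrac{3\pi}4)\,P_8,\\
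H_{12}&=2^{-2}3^{-1}\bigl(\sigma_{a+b}\tau_{a-b}P_{12}^-
 -\sigma_{a-b}\tau_{a+b}P_{12}^+\bigr),\\
I_1&=\frac{(j+1)e_1}{24},\qquad I_2=-\frac{\sigma_{j+1}e_2}{8},\qquad
I_3=-\frac{\tau_{j+1}e_3}{6}.
\end{align*}}
\end{theorem}

\begin{remark}
The terms are numbered as in \cite[Theorem 3.1]{Kit}. To compare them, note that
\begin{gather*}
\sigma_{a-b}=(-1)^{j/2},\qquad \sigma_{a+b}=(-1)^{j/2+k},\\
\tau_{a-b}=[1,-1,0;3]_j,\qquad \tau_{a+b}=[0,1,-1;3]_{j+2k}.
\end{gather*}
Kitayama's periodic functions $C_1,\dots,C_4$ are, in order,
\[
\sigma_b\tau_a-\sigma_a\tau_b,\qquad(-1)^{k+1}\tau_a\tau_b,\qquad
-\psi(\tfrac{2\pi}5,\tfrac{4\pi}5),\qquad-\psi(\tfrac\pi4,\tfrac{3\pi}4).
\]
His constants in $H_4$ and $H_9$ absorb the factors of $e_1e_3$ at $3$ and of
$e_3^2$ at $2$, respectively. His $A$ and $B$ in $H_{12}$ are $P_{12}^-$ and
$P_{12}^+$, divided by $2$ for each $p\mid D$ and once more for each $p\mid D_1$
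with $p\equiv11\bmod12$.

Finally, $P_n^+$ (resp.\ $P_n^-$) is the sum of
$\prod_{p\mid m}s_p^-\prod_{p\nmid m}s_p^+$ over the squarefree $m$ with an even
(resp.\ odd) number of prime factors. This gives his divisor sums in $H_6$ and
$H_7$. The only discrepancy is the first row of Table 2, where his statement has
$0$ in place of $p-1$.
\end{remark}

\section{The contribution of semi-simple conjugacy classes}\label{sec:ell}

The \emph{mass} $m(\theta)$ of a type $\theta$ is the sum of $\chi(\Gamma_\gamma)$
over the conjugacy classes of $\Gamma$ of that type. Here $\Gamma_\gamma$ is the
centralizer. Put
\begin{equation}\label{eq:phi}
\varphi(\theta)=\frac{\cos(a\theta_1+b\theta_2)-\cos(b\theta_1+a\theta_2)}
{8\sin\theta_1\sin\theta_2(\cos\theta_1-\cos\theta_2)}
=\frac{u_{a+b}(\frac{\theta_1+\theta_2}2)\,u_{a-b}(\frac{\theta_1-\theta_2}2)}
{8\sin\theta_1\sin\theta_2}.
\end{equation}
This function is even, and the addition formula gives
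\begin{equation}\label{eq:avg}
\tfrac12\bigl(\varphi(\theta_1,\theta_2)+\varphi(\theta_1,-\theta_2)\bigr)
=-\tfrac14\psi(\theta_1,\theta_2).
\end{equation}
Let $J(\theta)=\varphi(\theta)$ if $\sin\theta_1\sin\theta_2\ne0$, and
$J(\theta)=-\psi(\theta)/4$ otherwise. Then $J$ has average $-\psi/4$ over the
types $(\pm\theta_1,\pm\theta_2)$. It takes the same value at $\gamma$ and at
$-\gamma$, because $a+b$ is odd. For every $k\in\bZ$ define
\[
\Ell(k)=\sum_\theta m(\theta)J(\theta).
\]

\begin{theorem}\label{thm:ell}
We have $\Ell(k)=H_1+\dots+H_{12}$.
\end{theorem}

The proof occupies this section. The numbers $t_i=2\cos\theta_i$ attached to a
torsion element of $\Gamma$ are either rational or conjugate quadratic integers.
So, up to sign, there are three cases:
\begin{itemize}
\item $\gamma=1$;
\item $t_1\ne t_2$, and both lie in $\{0,\pm1,\pm2\}$;
\item the minimal polynomial of $\gamma$ is the cyclotomic polynomial $\Phi_n$,
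with $n\in\{3,4,5,8,12\}$.
\end{itemize}

\subsection{The contribution $H_1$}
The Gauss--Bonnet formula \cite{Har} and the volume formula \cite{Pra} express
$\chi(\Gamma)$ as $\zeta(-1)\zeta(-3)=-1/1440$ times one factor for each
$p\mid D$. This factor is the prime-to-$p$ part of
$|Sp(2;\bF_p)|/|\overline K_p|$, where $\overline K_p$ is the finite group of
\S\ref{ss:tree}. It equals $(p-1)(p^2+1)$ for $p\mid D_1$ and $p^2-1$ for
$p\mid D_2$. Since $\psi(0,0)=ab(a^2-b^2)/6$, the elements $\pm1$ contribute
$-\frac12\psi(0,0)\chi(\Gamma)=H_1$.

\subsection{The contributions $H_2,H_3,H_4,H_5,H_8,H_9$}

\begin{proposition}\label{prop:glue}
Let $t_1\ne t_2$ be rational. Then
\[
m(\theta)=\sum_{\gamma_1,\gamma_2}
\chi(\fO^1_{\gamma_1})\,\chi(\fO^1_{\gamma_2})\,g(\gamma_1,\gamma_2),
\]
where $\gamma_i$ runs over the torsion classes of $\fO^1$ with angle $\theta_i$.
Here $g(\gamma_1,\gamma_2)$ is the number of pairs $(\fN,\xi)$ with
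\[
\fN=c\fA\ \ (c=1,2,\dots),\qquad \xi\in\fO/\fN,\qquad
\xi\bar\xi=-1,\qquad\gamma_1\xi=\xi\gamma_2 .
\]
\end{proposition}

\begin{proof}
Let $(L,\gamma)$ have type $\theta$. The eigenspaces $W_1,W_2$ of
$\gamma+\gamma^{-1}$ are orthogonal $B$-lines. Write $L_i=L\cap W_i=\fO v_i$. Using
a unit of norm $-1$, we may assume $d_i=f(v_i,v_i)>0$. Then $v_i$ is unique up to
$\fO^1$, and $v_i\gamma=\gamma_iv_i$ with $\gamma_i\in\fO^1$ of angle $\theta_i$.

As $L_i$ is a direct summand of $L$, the projection of $L$ to $W_i$ is
$L_i^\#=d_i^{-1}\fA v_i$. So $L/(L_1\oplus L_2)$ is the graph of an isomorphism
$L_1^\#/L_1\to L_2^\#/L_2$. It follows that $d_1=d_2=cD_2$ for a positive integer
$c$. With $\fN=c\fA$ we get
\[
L=\{xv_1+yv_2:\ x,y\in\fN^{-1},\ y\equiv x\xi\bmod\fO\},\qquad
\xi\in(\fO/\fN)^\times .
\]
A lattice of this form satisfies $f(L,L)\subset\fA$ if and only if $\xi\bar\xi=-1$,
and it is then modular by a comparison of indices. It is stable under
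$(\gamma_1,\gamma_2)$ if and only if $\gamma_1\xi=\xi\gamma_2$.

Thus the pairs $(L,\gamma)$ correspond to the orbits of $\fO^1\times\fO^1$ on the
data $(\gamma_1,\gamma_2,\fN,\xi)$, and the automorphism groups are the
stabilizers. The formula follows because $\chi$ is multiplicative in the index.
\end{proof}

We now count. Conjugacy of $\gamma_1$ and $\gamma_2$ modulo $\fN$ forces
$t_1-t_2\in\fN$, that is, $cD_2\mid t_1-t_2$. The ideal $\fN=\fO$ occurs exactly
when $D_2=1$, and it contributes one pair. Up to sign and order, the cases are as
follows.

\smallskip
\noindent(a) $(t_1,t_2)=(2,1)$ or $(0,-1)$. Only $\fN=\fO$ is possible. This gives
$g_5$ and $g_8$.

\smallskip
\noindent(b) $(t_1,t_2)=(2,0)$ or $(2,-1)$. The condition is $\gamma_2-1\in\fN$,
and $\gamma_2-1$ has norm $p=2$, resp.\ $p=3$. So $c=1$ and $D_2\in\{1,p\}$. For
$D_2=p$ we count the $p+1$ elements of norm $-1$ in $\bF_{p^2}$. This gives $g_3$
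and $g_4$.

\smallskip
\noindent(c) $(t_1,t_2)=(2,-2)$. The condition is $2\in\fN$, and then every unit
$\xi$ is allowed. For $\fN\ne\fO$ the group $(\fO/\fN)^\times$ is
\begin{itemize}
\item the symmetric group $S_3$, if $\fN=2\fO$ and $D$ is odd;
\item the alternating group $A_4$, if $\fN=2\fO$ and $D$ is even;
\item $\bF_4^\times$, if $\fN=\fA$ and $D_2=2$.
\end{itemize}
This gives $g_2=1+6$, $1+12$ and $3$.

\smallskip
\noindent(d) $(t_1,t_2)=(1,-1)$. The same three groups occur, and
$\gamma_1,\gamma_2$ have order $3$ in them. There are three $\xi$ if these elements
are conjugate, and none otherwise. In $S_3$ they are always conjugate. In the
other two groups they are conjugate exactly when they have the same image in
$\bF_4$. This holds for half of the classes $\gamma_2$ with a given angle. Indeed,
conjugation by an element of $\fO$ of norm $2$ preserves $\fO^1$ and the angle, and
acts non-trivially on $\bF_4$. So the average count is $g_9=1+3$, $1+\frac32$ and
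$\frac32$.

\smallskip
In each case the mass does not depend on the signs of the $\theta_i$. Hence the
unordered pair $\{t_1,t_2\}$ contributes
$-\frac14\psi(\theta)\mu(t_1)\mu(t_2)g_i$. Using
$u_m(\pi-\theta)=(-1)^{m-1}u_m(\theta)$, we find the following values.
\[
\begin{array}{c|c|c||c|c|c}
i&(t_1,t_2)&\psi&i&(t_1,t_2)&\psi\\ \hline
2&(2,-2)&(-1)^{k+1}ab/2&5&\pm(2,1)&(-1)^{k+1}(a\tau_b+b\tau_a)\\
3&\pm(2,0)&(a\sigma_b-b\sigma_a)/2&8&\pm(0,-1)&\sigma_a\tau_b-\sigma_b\tau_a\\
4&\pm(2,-1)&(a\tau_b-b\tau_a)/3&9&(1,-1)&(-1)^k\tau_a\tau_b
\end{array}
\]
Together with \eqref{eq:mu}, they give the six terms $H_i$.

\subsection{The contributions $H_6,H_7,H_{10},H_{11},H_{12}$}\label{ss:cyc}
Fix $n\in\{3,4,5,8,12\}$ and a primitive $n$-th root of unity $\zeta$. Let
$F=\bQ(\zeta)$, with real subfield $F_0$ and norm one torus $T$. The ring
$R=\bZ[\zeta]$ has class number one. Let $w$ be the number of roots of unity in
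$F$, and put $r=4/[F:\bQ]$. We consider elements $\gamma$ of $G(\bQ)$ or $G(\bQ_v)$
with $\Phi_n(\gamma)=0$ and principal polynomial $\Phi_n^r$.

Such an element amounts to a compatible structure of $B\otimes F$-module on $W$.
It therefore exists over $\bQ$ unless $r=1$ and $B\otimes F$ is not split. In that
case some $p\mid D$ satisfies $p\equiv1\bmod n$, there is no such element over
$\bQ_p$, and the mass is zero, in agreement with Table 2. We exclude this case and
fix one $\gamma_0\in G(\bQ)$.

\subsubsection*{Signs}
The commutant of $\gamma_0$ in $M(2;B)$ is a central simple $F$-algebra of degree
$r$ with an involution of the second kind. All hermitian forms on $W$ are
isometric. So the conjugacy classes of our elements correspond to the congruence
classes of symmetric units $\eta$ of this algebra, through the forms $f(x\eta,y)$.
Let $\epsilon_v(\gamma)=\pm1$ be the product of the norm residue symbols for
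$F/F_0$ of the reduced norm of $\eta$, at the places above $v$. Landherr's theorem
\cite[Chapter 10]{Sch} says the following.
\begin{itemize}
\item At a finite prime these symbols classify $\eta$, and they take all possible
values.
\item A family of local classes, almost all trivial, comes from a global class if
and only if $\prod_v\epsilon_v=1$. The global class is then unique.
\end{itemize}

For $r=1$ the centralizer $C$ of $\gamma$ is $T$. For $r=2$ it is a form of $U(2)$,
and the determinant gives an exact sequence $1\to Q^1\to C\to T\to1$, with $Q$ a
quaternion algebra. The Hasse invariant of $Q_v$ differs from $\epsilon_v$ by that
of the algebra attached to $\gamma_0$, and the latter invariants have product $1$.
So for $n=3,4$ we may and do take $\epsilon_v$ to be the Hasse invariant of $Q_v$.

For $n=12$, the reduced norm of $\eta$ in the commutant of $\gamma_0^3$ or
$\gamma_0^4$ is $N_{F_0/\bQ}\,\eta$. Hence $\epsilon_v(\gamma)$,
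$\epsilon_v(\gamma^3)$ and $\epsilon_v(\gamma^4)$ agree up to factors independent
of $\gamma$. We renormalize so that $\epsilon_v(\gamma)=\epsilon_v(\gamma^3)$. Then
\begin{equation}\label{eq:sign}
\epsilon_2(\gamma)=\epsilon_2(\gamma^4)\ \text{ if $2\nmid D$},\qquad
\epsilon_2(\gamma)=-\epsilon_2(\gamma^4)\ \text{ if $2\mid D$}.
\end{equation}
It suffices to check this on one element. Take
$\gamma=\omega\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in an
orthonormal basis, where $\omega\in B_2$ has order $3$. The algebra $Q_2$ is $B_2$
for $\gamma^3$, and it is split for $\gamma^4=\omega$.

\subsubsection*{Weights}
Give the maximal compact subgroup $R_p^1$ of $T(\bQ_p)$ volume $1$. Give
$SL(2;\bZ_p)$ volume $1$ if $Q_p$ is split, and give $Q_p^1$ volume $1/(p-1)$
otherwise. These two measures correspond under inner twisting
\cite[II.4]{Vig}. They determine a measure on $C(\bQ_p)$.

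The \emph{weight} of a local pair $(L_p,\gamma)$ is $1/\vol(U_p)$, where
$U_p\subset C(\bQ_p)$ is its automorphism group. For $r=1$ we have $U_p=R_p^1$, so
the weight is $1$. Let $s_p^\pm$ be the total weight of the isomorphism classes of
local pairs of sign $\pm$, and put $s_p=s_p^++s_p^-$.

\begin{proposition}\label{prop:mass}
Let $\kappa=1$ if $r=1$. If $r=2$, let $\kappa=-1/12$ or $1/24$ according as
$\epsilon_\infty(\theta)=1$ or $-1$. Then
\[
m(\theta)=\frac{\kappa}{2w}\Bigl(\prod_p(s_p^++s_p^-)
+\epsilon_\infty(\theta)\prod_p(s_p^+-s_p^-)\Bigr).
\]
\end{proposition}

\begin{proof}
Choose a local pair at every $p$. By Landherr's theorem, these come from global
pairs of type $\theta$ exactly when $\prod_v\epsilon_v=1$. The global pairs are
then indexed by $C(\bQ)\backslash C(\bA_f)/\prod U_p$. The sum of their Euler
characteristics is $\vol(C(\bQ)\backslash C(\bA))\prod\vol(U_p)^{-1}$, with the
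Euler--Poincar\'e measure at infinity.

Hilbert's Theorem 90 and class number one give $T(\bA_f)=T(\bQ)\prod R_p^1$, so
$T(\bQ)\backslash T(\bA)$ has volume $1/w$. For $r=2$, Eichler's mass formula
\cite{Vig} says that $Q^1(\bQ)\backslash Q^1(\bA)$ has volume $\kappa$, and the
determinant is surjective on rational and on local points. So
$C(\bQ)\backslash C(\bA)$ has volume $\kappa/w$ in both cases. Now sum over the
choices of local pairs.
\end{proof}

\begin{proposition}\label{prop:local}
The numbers $s_p^\pm$ for $n=3,4,12$, and $s_p$ for $n=5,8$, are those of
Table~$2$. If $n=5$ or $8$ and $p\mid n$, then $s_p^+=s_p^-$.
\end{proposition}

We prove this in \S\S\ref{ss:tame}--\ref{ss:quartic}. Granting it, we finish the
proof of Theorem \ref{thm:ell}.

Let $n=4$ or $3$, and put $\vartheta=2\pi/n$. The type $(\vartheta,-\vartheta)$ has
$C(\bR)=U(1,1)$ and mass $-P_n^+/(12w)$. The types $\pm(\vartheta,\vartheta)$ have
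$C(\bR)=U(2)$, and each has mass $P_n^-/(24w)$. By \eqref{eq:phi},
\[
J(\vartheta,-\vartheta)=-\frac{(a+b)u_{a-b}(\vartheta)}{8\sin^2\vartheta},\qquad
J(\vartheta,\vartheta)=\frac{(a-b)u_{a+b}(\vartheta)}{8\sin^2\vartheta}.
\]
This gives $H_6$ and, after doubling to include $-\gamma$, also $H_7$.

For $n=5$ or $8$, each of the four types has mass $P_n/(2w)$, and their values of
$J$ add up to $-\psi$. This gives $H_{10}$, again after doubling, and $H_{11}$.

For $n=12$, the types $\pm(\frac\pi6,\frac{5\pi}6)$ have sign $-1$, mass
$P_{12}^-/12$ and $J=\frac12\sigma_{a+b}\tau_{a-b}$. The types
$\pm(\frac\pi6,-\frac{5\pi}6)$ have sign $+1$, mass $P_{12}^+/12$ and
$J=-\frac12\sigma_{a-b}\tau_{a+b}$. This gives $H_{12}$.

\subsection{The local factors for $p\nmid n$}\label{ss:tame}
Suppose first that $p\nmid D$. By Morita equivalence, a local pair is a free
$R_p$-module of rank $r$ with a $\zeta$-invariant unimodular alternating form over
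$\bZ_p$. Since $R_p$ is unramified, this amounts to a unimodular hermitian
$R_p$-lattice. There is one such lattice, and its group is hyperspecial. So there
is one pair, of weight $1$. Its sign is $+$ for $n=3,4$, and hence also for $n=12$.

Now let $p\mid D$. The stabilizer of a vertex $L$ is an extension of a finite group
by a pro-$p$ group. By the Schur--Zassenhaus theorem, its conjugacy classes of
order prime to $p$ correspond to those of $U(2;\bF_p)$, resp.\ $SL(2;\bF_{p^2})$.
These are determined by the multiset $S$ of the two eigenvalues on $L/\pi L$. The
eigenvalues on $\pi L/pL$ are $S^p$. So the local pairs correspond to the multisets
$S$ such that $S\cup S^p$ is the multiset of roots of $\Phi_n^r$ and
\[
S^{-p}=S\quad\text{if }p\mid D_1,\qquad\qquad
S=\{z,z^{-1}\}\quad\text{if }p\mid D_2 .
\]

\subsubsection*{The case $n=3,4$}
If $p\equiv1$, then $S=\{\zeta,\zeta^{-1}\}$. A representative is
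$\diag(\zeta,\zeta^{-1})$ on $L_{0,p}$, with $\zeta\in\bZ_p$. Here
$C(\bQ_p)=B_p^\times$ and $U_p=\fO_p^\times$. The sign is $-$ and the weight is
$p-1$.

If $p\equiv-1$, embed $R_p$ in $\fO_p$, with $\pi\zeta=\bar\zeta\pi$. Then
\begin{equation}\label{eq:M}
M=\{x\in W_p:\ x\gamma=\zeta x\}
\end{equation}
is a hermitian plane over $F_p$ under $f$. We have $W_p=B_p\otimes_{F_p}M$ and
$C(\bQ_p)=U(M)$, and the sign is $+$ exactly when $M$ is isotropic. There are the
following classes.
\begin{itemize}
\item For $p\mid D_2$ there is one class, the scalar $\zeta$ on $(\pi\fO_p,\fO_p)$.
The group $U_p$ is an Iwahori subgroup. The sign is $+$ and the weight is $p+1$.
\item For $p\mid D_1$ there are the scalars $\zeta$ and $\bar\zeta$ in an
orthonormal basis of $L$. The group $U_p$ is hyperspecial. Each has sign $+$ and
weight $1$.
\item For $p\mid D_1$ there is also $\diag(\zeta,\bar\zeta)$ in an orthonormal
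basis. Here $M\simeq\langle1,\pi\bar\pi\rangle$ is anisotropic, so the sign is $-$.
By the first item, $\gamma$ fixes no $2$-vertex, so it fixes only one vertex.
Hence $U_p=C(\bQ_p)$ and the weight is $p-1$.
\end{itemize}

\subsubsection*{The case $n=5,8,12$}
Regard $S$ as a subset of $(\bZ/n)^\times$ with complement $pS$. For $p\equiv1$
there is no such set. For $p\equiv-1$ there are four if $p\mid D_1$, and none if
$p\mid D_2$. For the other $p$, the sets are the two cosets of $\{\pm1\}$ if
$p\mid D_2$. If $p\mid D_1$, they are the two cosets of $\{1,-p\}$ for $n=8,12$,
and there are none for $n=5$.

For $n=12$ we read the sign from $\gamma^3$ by the previous case. It is $-$ if
$p\equiv5$. If $p\equiv7$ or $11$, it is $-$ exactly when $p\mid D_1$ and the two
elements of $S$ differ modulo $4$. This happens only for $p\equiv11$ and
$S=\{1,7\},\{5,11\}$. We have now obtained all rows of Table 2 with $p\nmid n$.

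\subsection{The local factors for $p\mid n$ and $n=3,4$}\label{ss:wild}
Embed $R_p$ in $\fO_p$ and define $M$ by \eqref{eq:M}. The element $\varpi=1-\zeta$
has norm $p$. So it is a prime element of $R_p$, and also of $\fO_p$ if $p\mid D$.

\begin{lemma}\label{lem:desc}
Let $L\subset W_p$ be a $\gamma$-stable $\fO_p$-lattice and put $\Lambda=L\cap M$.
If $p\nmid D$, then $L=\fO_p\Lambda$. If $p\mid D$, then $L=\fO_p\Lambda$ if and
only if $\gamma$ acts trivially on $L/\pi L$.
\end{lemma}

\begin{proof}
The map $q(x)=x\gamma-\bar\zeta x$ sends $L$ into $\Lambda$, and
$q(cx)-cq(x)=(c\bar\zeta-\bar\zeta c)x$ for $c\in\fO_p$. Let $\mathfrak J$ be the
two-sided ideal generated by these commutators. Then
$\mathfrak JL\subset\fO_p\,q(L)$. Since $\zeta$ is not central modulo $p$, we have
$\mathfrak J=\fO_p$ for $p\nmid D$ and $\mathfrak J=\varpi\fO_p$ for $p\mid D$.
This settles the first case. In the second case, if $\gamma$ is trivial on
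$L/\pi L$, then $q(L)\subset\varpi\Lambda$, and again $L=\fO_p\Lambda$. The
converse is clear.
\end{proof}

When $L=\fO_p\Lambda$, the two lattices have the same Gram matrix and the same
stabilizer in $U(M)$. Let $A_1^\pm$ (resp.\ $A_2^\pm$) be the total weight of the
unimodular (resp.\ $\varpi$-modular) hermitian $R_p$-lattices of rank two and sign
$\pm$. The lemma shows that $s_p^\pm=A_1^\pm$ for $p\nmid D$.

\begin{lemma}\label{lem:A}
For $p=3$ we have $(A_1^+,A_1^-)=(4,2)$ and $(A_2^+,A_2^-)=(2,0)$. For $p=2$ these
pairs are $(5,3)$ and $(3,1)$.
\end{lemma}

\begin{proof}
The quotient $GL(2;F_p)/U(M)$ is the set of Gram matrices
$h=\left(\begin{smallmatrix}x&z\\ \bar z&y\end{smallmatrix}\right)$ having the sign
of $M$. Its invariant measure is $|\det h|^{-2}dh$, and lattices correspond to
$GL(2;R_p)$-orbits. So $A_i^\pm$ is a constant times the measure of the relevant
set of matrices. The constant is the same for both signs, because the measures on
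the two groups $U(M)$ correspond under inner twisting. Normalize $dh$ so that the
integral matrices have volume $1$.

The sign is $+$ when $\delta=z\bar z-xy$ is a norm, that is, a power of $p$ times a
unit $\equiv1\bmod n$. The $\varpi$-modular matrices are those with
$x,y\in p\bZ_p$ and $z\in\varpi R_p^\times$. They have total measure $(p-1)/p^2$.

Let $p=3$. The form $z^2-xy$ takes the values $1$ and $-1$ at $12$ and $6$ points
of $\bF_3^3$. All $\varpi$-modular matrices have sign $+$. So the measures are
$\frac1{27}(12,6)$ and $\frac1{27}(6,0)$.

Let $p=2$, and consider first the unimodular matrices. If $z$ is a unit, then
$\delta\equiv1-xy\bmod4$, and $xy\equiv0,2\bmod4$ on sets of measure
$\frac12,\frac14$. If $z$ is not a unit, then $x$ and $y$ are odd and the two signs
are equally frequent. This gives
$(\frac14+\frac1{16},\frac18+\frac1{16})=\frac1{16}(5,3)$. A $\varpi$-modular
matrix has $\delta/2\equiv1-xy/2\bmod4$. Its sign is $-$ exactly when $x/2$ and
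$y/2$ are odd, which gives $\frac1{16}(3,1)$.

It remains to find the constant. Take $\Lambda$ of sign $-$, unimodular if $p=3$
and $\varpi$-modular if $p=2$. Then $f(v,v)$, resp.\ $f(v,v)/2$, is an anisotropic
quadratic form on $\Lambda/\varpi\Lambda$. So $\Lambda$ is the set of all $v\in M$
at which this form is integral. Hence $\Lambda$ is unique and is fixed by $U(M)$,
and its weight is $p-1$. Thus $A_1^-=2$ for $p=3$, and $A_2^-=1$ for $p=2$.
\end{proof}

Now let $p\mid D$, and fix $\gamma$ of sign $\pm$. The group $C(\bQ_p)$ acts on the
subtree fixed by $\gamma$. It has finitely many orbits, since the conjugacy class
of $\gamma$ is closed. Let $V_1$, $V_2$ and $E$ be the sums of
$1/\vol(\text{stabilizer})$ over its orbits of $1$-vertices, $2$-vertices and
edges. Thus $s_p^\pm=V_i$ for $p\mid D_i$. We claim that
\begin{equation}\label{eq:EP}
V_1+V_2-E=\mp(p-1).
\end{equation}
Take a torsion-free discrete cocompact subgroup $\Theta$ of $Q_p^1$. It has the same
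covolume in $C(\bQ_p)$, and it acts freely on the subtree. So the left side is
$\chi(\Theta)/\vol(\Theta\backslash Q_p^1)$. For sign $-$ the group $\Theta$ is
trivial, and this is $p-1$. For sign $+$ we compute the same quotient on the tree
of $SL(2;\bQ_p)$ and get $1+1-(p+1)$. This proves \eqref{eq:EP}.

At a fixed $i$-vertex $L$, the element $\gamma$ is unipotent on $L/\pi L$. It
therefore fixes all $p^i+1$ neighbours if it is trivial there, and exactly one
neighbour otherwise. By Lemma \ref{lem:desc}, the vertices where it is trivial have
total weight $A_i^\pm$. Counting edges from either end gives
$E=V_1+pA_1^\pm=V_2+p^2A_2^\pm$. By \eqref{eq:EP},
\[
V_1=p^2A_2^\pm\mp(p-1),\qquad V_2=pA_1^\pm\mp(p-1).
\]
Lemma \ref{lem:A} now gives $(16,2)$ and $(10,8)$ for $p=3$, and $(11,5)$ and
$(9,7)$ for $p=2$, as in Table 2.

\subsection{The local factors for $p\mid n$ and $n=5,8,12$}\label{ss:quartic}
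Here $F_p$ is a field. Let $p\nmid D$. By Morita equivalence, a local pair is $R_p$
with the form $\mathrm{Tr}(\eta\,x\bar y\,\zeta/\Phi_n'(\zeta))$, where $\eta$ is a
unit of $F_{0,p}$ taken modulo norms. For $n=5,8$ the extension $F_p/F_{0,p}$ is
ramified, so there is one class of each sign. For $n=12$ it is unramified, so there
is one class. Its sign is $+$, by \S\ref{ss:tame} applied to $\gamma^3$ if $p=3$,
and to $\gamma^4$ together with \eqref{eq:sign} if $p=2$.

Let $p\mid D$. There is one conjugacy class of each sign in $G(\bQ_p)$. The
centralizer $R_p^1$ lies in $\bZ_p[\gamma]$, so it fixes every vertex fixed by
$\gamma$. We therefore only have to count fixed vertices.

For $n=5,8$, the element $\gamma$ is unipotent on $L/\pi L$ at each fixed vertex.
It is not trivial there, since $L(\gamma-1)^4=pL\not\subset\pi^4L$. So every fixed
vertex has exactly one fixed neighbour, and the fixed subtree is an edge. Hence
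$s_p^+=s_p^-=1$.

For $n=12$, put $\gamma'=\gamma^4$ if $p=2$ and $\gamma'=\gamma^3$ if $p=3$. The
case $p\equiv-1$ of \S\ref{ss:tame} applies to $\gamma'$. If $\gamma'$ has sign
$-$, it fixes a single vertex. This is a $1$-vertex, and it is the only vertex
fixed by $\gamma$.

Suppose that $\gamma'$ has sign $+$, and let $L$ be fixed by $\gamma$. If $L$ is a
$2$-vertex, then $\gamma'$ has distinct eigenvalues on $L/\pi L$, so $\gamma$ fixes
exactly two neighbours. If $L$ is a $1$-vertex, then $\gamma'$ is a scalar in a
suitable basis. The span of this basis over $\bZ_p[\gamma']$ is an eigenlattice of
$\gamma'$, and is free of rank one over $R_p$. Hence $L/\pi L\simeq R_p/pR_p$. This
has exactly one $\gamma$-stable line, which is its own orthogonal complement, so
$\gamma$ fixes exactly one neighbour. The fixed subtree is thus a $2$-vertex joined
to two $1$-vertices.

Sorted by the sign of $\gamma'$, the counts are $(2,1)$ for $p\mid D_1$ and $(1,0)$
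for $p\mid D_2$. For $p=2$ the signs are interchanged by \eqref{eq:sign}. This
proves Proposition \ref{prop:local}, and with it Theorem \ref{thm:ell}.

\section{The contribution of the cusp}\label{sec:cusp}

Choose a neat normal subgroup $\Gamma'$ of finite index in $\Gamma$, and put
$\oG=\Gamma/\Gamma'$. Let $X$ be a smooth projective $\oG$-equivariant toroidal
compactification of $\Gamma'\backslash\fH_2$, whose boundary $\Delta$ has simple
normal crossings. Let $\cE$ be the canonical extension of the rank two Hodge bundle.
Put $\lambda=\det\cE$ and $\cV_k=\lambda^k\otimes\Sym^j\cE$ for $k\in\bZ$. We use
the following standard facts \cite{AMRT}, \cite{Mum}.

\smallskip
\noindent(A) We have $\Omega_X^1(\log\Delta)=\Sym^2\cE$, so
$K_X=\lambda^3(-\Delta)$. The bundle $\lambda$ is nef and big, and
$S_{k,j}(\Gamma)=H^0(X,\cV_k(-\Delta))^{\oG}$.

\smallskip
\noindent(B) The invariant metric on $\cE$ is good in Mumford's sense. So Chern
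numbers are integrals of invariant Chern forms over the open part.

\smallskip
\noindent(C) The stabilizer in $\Gamma$ of its one cusp is the semidirect product
of $\fO^\times$ and a lattice of translations. An element
$x\in\fO^\times\subset GL(2;\bR)$ acts by $Z\mapsto xZ\,{}^tx$, with constant
automorphy factor ${}^tx^{-1}$. Since $B$ is a division algebra, the cone of
positive definite matrices has no rational boundary ray. So the fan gives a locally
finite triangulation $\Sigma$ of the hyperbolic plane, with finitely many
$\fO^\times$-orbits. Near each cusp, $X$ is a free quotient of a neighbourhood of
the boundary in the toric variety of this fan. On that neighbourhood $\cE$ is
trivialized by the constant sections.

\smallskip
For an equivariant sheaf $\mathcal F$ write
$\chi^{\oG}(\mathcal F)=\sum(-1)^i\dim H^i(X,\mathcal F)^{\oG}$. Put
$d(k)=\chi^{\oG}(\cV_k(-\Delta))$.

\begin{lemma}\label{lem:van}
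For $k\ge5$ we have $d(k)=\dim S_{k,j}(\Gamma)$.
\end{lemma}

\begin{proof}
The bundle $\cE\oplus\cE$ is the extended Hodge bundle of the family of polarized
abelian fourfolds with period lattice $L_0$. The local monodromy is unipotent, so
this bundle is nef by the semipositivity theorem \cite{Kaw}. On the bundle
$\mathbb P(\cE)$ of rank one quotients, the canonical bundle is
$\cO(-2)\otimes K_X\otimes\lambda$. Hence
\[
H^i(X,\cV_k(-\Delta))=
H^i\bigl(\mathbb P(\cE),\,K_{\mathbb P(\cE)}\otimes\cO(j+2)\otimes\lambda^{k-4}\bigr).
\]
For $k\ge5$ the bundle $\cO(j+2)\otimes\lambda^{k-4}$ is nef. It is big because
$\cO(1)\cdot\lambda^3>0$. By the Kawamata--Viehweg theorem
\cite[Theorem 4.3.1]{Laz}, the higher cohomology vanishes.
\end{proof}

\begin{lemma}\label{lem:const}
The difference $\beta=d(k)-\Ell(k)$ is independent of $k\in\bZ$.
\end{lemma}

\begin{proof}
By the holomorphic Lefschetz formula \cite{AS},
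\[
d(k)=\frac1{|\oG|}\sum_{h\in\oG}\sum_Z
\int_Z\ch_h(\cV_k)\,\ch_h(\cO(-\Delta))\,\td_h(T_X).
\]
Here $Z$ runs over the components of the fixed locus of $h$, and $\ch_h$, $\td_h$
are the equivariant Chern character and Todd class. An isolated fixed point
contributes the trace of $h$ on the fibre divided by $\det(1-h\mid\Omega^1_X)$.

We replace $\ch_h(\cO(-\Delta))\td_h(T_X)$ by $\td_h(T_X(-\log\Delta))$ if
$Z\not\subset\Delta$, and by $0$ if $Z\subset\Delta$. We claim that the resulting
error does not depend on $k$. The difference $\delta_Z$ of the two classes
restricts to zero on $Z^\circ=Z\setminus\Delta$, so it comes from
$H^*(Z,Z^\circ)$. By (C), $\lambda^2$ is trivial near $\Delta$. If $h$ fixes a point
of $\Delta$, then a lift of $h$ stabilizes a simplex of $\Sigma$. Its image in
$\fO^\times$ has finite order, hence norm $1$. So $h$ acts trivially on the fibre
of $\lambda$ at that point. Therefore $\ch_h(\lambda)=1$ in a neighbourhood of
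$Z\cap\Delta$, and $\ch_h(\lambda)\delta_Z=\delta_Z$. This proves the claim.

It remains to show that the modified sum has real part $\Ell(k)$. The pairs $(h,Z)$
with $Z\not\subset\Delta$ correspond to the $\Gamma'$-conjugacy classes of torsion
elements $\gamma\in\Gamma$, with $Z^\circ=\Gamma'_\gamma\backslash\fH_2^\gamma$. If
$Z^\circ$ is a surface, it is compact, because the centralizer is then
$B^1\times B^1$. So $Z$ is $X$, or a curve, or disjoint from $\Delta$. In each case
(B) applies to the eigenbundles of $h$ on $Z$. By Hirzebruch--Mumford
proportionality, the modified integral is $\chi(\Gamma'_\gamma)/\chi(\check Z)$
times the corresponding integral over the compact dual $\check Z$ of
$\fH_2^\gamma$.

We evaluate the last integral by localization for the compact maximal torus. Let
$\theta$ be the type of $\gamma$, and let $W_\theta$ be its stabilizer in the group
of signed permutations. The torus has $\chi(\check Z)$ fixed points on $\check Z$,
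and they form one $W_\theta$-orbit. So the integral divided by $\chi(\check Z)$ is
the limit, as $\theta'\to\theta$, of the $W_\theta$-average of
\[
\frac{(xy)^k(x^{j+1}-y^{j+1})}{(x-y)(1-x^2)(1-xy)(1-y^2)}
=\frac{x^ay^b-x^by^a}
{8\sin\theta'_1\sin\theta'_2(\cos\theta'_1-\cos\theta'_2)},
\]
where $x=e^{i\theta_1'}$ and $y=e^{i\theta_2'}$. The real part of this function is
$\varphi(\theta')$. The opposite convention for the angles gives the same real
part. If $\sin\theta_1\sin\theta_2\ne0$, then $\varphi$ is continuous at $\theta$ by
\eqref{eq:phi}. Otherwise $W_\theta$ contains the sign change of one coordinate, and
\eqref{eq:avg} applies. In both cases the real part of the limit is $J(\theta)$.

Finally, the $\Gamma$-class of $\gamma$ splits into
$|\oG|/[\Gamma_\gamma:\Gamma'_\gamma]$ classes under $\Gamma'$. So it contributes
$\chi(\Gamma_\gamma)J(\theta)$ in all.
\end{proof}

\begin{lemma}\label{lem:bdry}
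We have $\chi^{\oG}(\cV_k|_\Delta)=-2(I_1+I_2+I_3)$.
\end{lemma}

\begin{proof}
Resolve $\cV_k|_\Delta$ by its restrictions to the components of $\Delta$ and to
their double and triple intersections. By (C), these strata are complete smooth
toric varieties on which $\cV_k$ is trivial. So they have no higher cohomology, and
their sections are the constant ones. Thus $H^*(\Delta,\cV_k)$ is the cohomology of
the dual complex of $\Delta$ with coefficients in a local system.

The group $\oG$ permutes the cusps transitively, and translations act trivially on
$\Sigma$ and on constant sections. So the $\oG$-invariant cochains are the
$\fO^\times$-equivariant cochains of $\Sigma$ with values in the representation
$x\mapsto\rho_{k,j}({}^tx^{-1})$. By the topological Lefschetz formula, their Euler
characteristic is the sum of $\chi(\text{centralizer})$ times the trace, over the
torsion classes of $\fO^\times$. The torsion lies in the subgroup $\fO^1$ of index
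two, and an element of angle $\vartheta$ has trace $u_{j+1}(\vartheta)$. By
\eqref{eq:mu} the sum is
\[
\frac12\Bigl(-\frac{e_1}{6}(j+1)+\frac{e_2}{2}\sigma_{j+1}
+\frac{2e_3}{3}\tau_{j+1}\Bigr)=-2(I_1+I_2+I_3).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $k'=3-j-k$. Passing from $k$ to $k'$ replaces $(a,b)$ by $(-b,-a)$, so
$\Ell(k')=-\Ell(k)$ by \eqref{eq:phi} and \eqref{eq:avg}. By (A) we have
$\cV_k^\vee\otimes K_X=\cV_{k'}(-\Delta)$. Serre duality gives
\[
d(k')=-\chi^{\oG}(\cV_k)=-d(k)-\chi^{\oG}(\cV_k|_\Delta).
\]
Lemmas \ref{lem:const} and \ref{lem:bdry} now give
$2\beta=d(k)+d(k')=2(I_1+I_2+I_3)$. Hence $d(k)=\Ell(k)+I_1+I_2+I_3$. The theorem
follows from Lemma \ref{lem:van} and Theorem \ref{thm:ell}.
\end{proof}

\section{Numerical examples}\label{sec:ex}

The table lists the terms of Theorem \ref{thm:main} in four cases. The terms $H_8$
and $H_{11}$ vanish in all four.
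\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|cccc}
(D_1,D_2)&(10,1)&(1,14)&(1,15)&(3,2)\\
(k,j)&(5,0)&(5,0)&(5,0)&(6,2)\\ \hline
H_1&91/36&7/10&14/15&77/24\\
H_2&-13/6&0&0&7/24\\
H_3&0&0&0&1/2\\
H_4&-2/9&0&0&0\\
H_5&2/3&0&0&0\\
H_6&1/4&7/6&2/3&-7/6\\
H_7&35/18&3/2&13/6&-1/12\\
H_9&0&0&0&-1/6\\
H_{10}&0&4/5&2/5&0\\
H_{12}&-1/2&-1/6&-1/6&-1/12\\
I_1+I_2+I_3&-1/2&0&0&1/2\\ \hline
\dim S_{k,j}&2&4&4&3
\end{array}
\]
The first, third and fourth dimensions agree with the tables of \cite{Kit}; the
second case is not tabulated there. The vanishing clauses in the arXiv statement
would remove $H_6$ from the first column and $H_7$ from the second. They would thus
give the dimensions $7/4$ and $5/2$. Kitayama's example for $\Gamma(1,2p)$ in his
introduction has the same $H_6$ and $H_7$ as Theorem \ref{thm:main}, so the error
did not enter that example or the three table entries above.

\end{document}
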